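\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Closed geodesics and overlapping triangles]{Closed geodesics and overlapping triangles in dilation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boulanger, Ghazouani and Tahar that every closed dilation surface has closed geodesics in a dense set of directions. The proof develops a single pencil of trajectories in the plane and applies the pigeonhole principle to overlapping triangles.
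\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this article is to give an elementary proof of the following theorem of Boulanger, Ghazouani and Tahar \cite[Theorem~1.1]{BGT}.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a closed dilation surface. The directions whose directional foliation has a periodic leaf, that is, the directions covered by the cylinders of $\Sigma$, form a dense subset of $\mathbb{RP}^1$.
\end{thm}

The case of translation surfaces is due to Masur \cite{Mas86}; we recover it rather than use it. As observed in \cite{BGT}, the theorem has a consequence in one-dimensional dynamics.

\begin{cor}\label{cor:aiet}
If $E$ is an (orientation preserving) affine interval exchange of $[0,1)$, then $x\mapsto E(x)+t \bmod 1$ has a periodic orbit for a dense set of $t\in\RR$.
\end{cor}

\subsection{Earlier proofs}
The only previous proof of Theorem~\ref{thm:main} that we know of is that of \cite{BGT}. It is an induction on the complexity of the surface. It classifies the degenerations of Delaunay polygonations along the Teichm\"uller flow, builds limit surfaces, and treats each kind of degeneration separately. It also relies on Veech's polygonation theorem (see \cite{DFG19}) and on Tahar's theorem on pencils in surfaces with boundary \cite[Corollary~4.6]{Ta23}. None of these ingredients is needed here, and we use no result from the literature.

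Two ideas do come from earlier work. The first is to collect short saddle connections one at a time, making the old ones so short that they remain short when the next one is contracted. This is Smillie's method for Masur's theorem \cite{Sm00}, made effective by Vorobets \cite{Vo03}. Solan, Solomon and Weiss \cite{SSW17} use a similar induction for Danzer sets. Section~\ref{sec:cluster} follows this scheme. The second is that an immersed convex set which overlaps itself yields a closed geodesic, and that recurrence of a trajectory forces such an overlap. It appears in \cite[Lemma~3.3]{Ta23} and is closely related to Veech's theorem. Our Lemma~\ref{lem:min} is a variant of that lemma.

\subsection{Strategy of proof}
Assume that an interval of directions contains no closed geodesic. We develop in the plane the trajectories that leave one singularity in these directions, and study the star-shaped region $\Omega$ that they fill.
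\begin{enumerate}
\item Only a finite number $m$ of trajectories leave the singularities in a given direction. It follows that $\Omega$ cannot contain $m+1$ suitable homothetic triangles with a common point, attached to distinct singular points of $\partial\Omega$ (Section~\ref{sec:triangles}).
\item This bound forces the trajectories to be much longer on some subinterval of directions, of controlled size and position (Section~\ref{sec:growth}). This step takes the place of the area arguments available for translation surfaces.
\item Using step (2) repeatedly, we construct $m+1$ triangles of the kind forbidden by step (1) (Section~\ref{sec:cluster}).
\end{enumerate}
Section~\ref{sec:overview} states the two propositions behind steps (2) and (3) and deduces the theorem.

\subsection{What remains open}
As in \cite{BGT}, the proof does not tell whether the cylinders it finds are flat. It therefore does not settle whether a dilation surface with only flat cylinders must be a translation surface.

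\section{Dilation surfaces}\label{sec:dilation}

\subsection{Generalities}
A \textbf{dilation} is a map $z\mapsto az+b$ of $\RR^2$ with $a>0$ and $b\in\RR^2$. A \textbf{dilation cone} of angle $2k\pi$, where $k\geq1$ is an integer, is a Euclidean cone of that angle, slit along a ray from the vertex and reglued by a homothety. A \textbf{closed dilation surface} is a compact surface $\Sigma$ without boundary, with a non-empty finite set $S$ of \textbf{singularities} and an atlas on $\Sigma\setminus S$ whose transition maps are locally dilations, such that $\Sigma$ is modelled near each singularity on the vertex of a dilation cone. Any regular point may be \textbf{marked}, that is, added to $S$.

Oriented directions are well defined on $\Sigma\setminus S$, and the straight lines of a given direction form a \textbf{directional foliation}. A \textbf{trajectory} is an oriented leaf and a \textbf{closed geodesic} is a periodic leaf. The return map near a closed geodesic is affine, so the geodesic lies in an annulus filled by closed geodesics, called a \textbf{cylinder}. The two sets of directions in Theorem~\ref{thm:main} are therefore the same.

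An \textbf{affine immersion} is a map from an open subset of $\RR^2$ to $\Sigma\setminus S$ that is locally a dilation in charts. Two affine immersions of a connected open set that agree near one point are equal. We will use three elementary facts.
\begin{itemize}
\item[(F1)] If $f$ is an affine immersion of a convex set and $f(z)=f(z')$ with $z\neq z'$, then $f([z,z'])$ is a closed geodesic. Indeed, it is a piece of a leaf that returns to its starting point.
\item[(F2)] There is a compact set $K\subset\Sigma\setminus S$ to which every trajectory returns at arbitrarily late times, unless it ends at a singularity. Take the complement of small neighbourhoods of the singularities: in a dilation cone, a trajectory either hits the vertex or leaves every compact set.
\item[(F3)] Let $2m\pi$ be the sum of the cone angles, and let $A\subset\RR^2$ be an open sector with vertex $0$ and angle less than $\pi$. Up to precomposition by $z\mapsto az$ with $a>0$, there are exactly $m$ germs at $0$ of affine immersions of $A$ that tend to a singularity at $0$. Indeed, in the cone model such a germ is determined by the image of the bisector of $A$, which is one of the $m$ trajectories leaving $S$ in that direction.
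\end{itemize}

\subsection{Pencils}\label{sec:pencil}
We measure slopes from the vertical: the \textbf{slope} of a vector or point $(x,y)$ is $x/y$, and its \textbf{height} is $y$.

Choose a singularity and a germ as in (F3) for the sector $\{|x|<2y\}$. Extend this germ along each ray from $0$ as far as possible, so that the ray parametrizes a whole trajectory. Let $\ell(t)\in(0,\infty]$ be the height reached on the ray of slope $t$. We obtain a map
\[
f:\Omega\longrightarrow\Sigma\setminus S,\qquad \Omega=\{(ty,y): |t|<2,\ 0<y<\ell(t)\},
\]
called a \textbf{pencil}. A compact piece of trajectory can be thickened to an immersed rectangle. Hence $\ell$ is lower semicontinuous, $\Omega$ is open, and $f$ is an affine immersion.

If the trajectory of slope $t$ ends at a singularity, then $\ell(t)$ is finite and we call the point $q=(t\ell(t),\ell(t))$ a \textbf{visible singularity}. Near $q$, the map $f$ is then the standard parametrization of the sector of angle $2\pi$ bisected by the incoming trajectory in the cone model. In particular, $f(z)$ tends to the singularity as $z\to q$ in $\Omega$. Note that in general $\ell(t)$ can also be finite for a trajectory that hits no singularity.

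\subsection{Action of $SL(2,\RR)$}
Postcomposing the charts with an element of $SL(2,\RR)$ gives a dilation surface with the same closed geodesics, and acts projectively on their directions. Any non-empty open subset of $\mathbb{RP}^1$ can be moved in this way so as to contain the slopes in $[-2,2]$. To prove Theorem~\ref{thm:main}, it thus suffices to derive a contradiction from the following hypothesis, \emph{which we assume from now on}:
\begin{equation}\label{eq:H}
\text{no closed geodesic of $\Sigma$ has slope in $[-2,2]$.}\tag{H}
\end{equation}
Marking points preserves \eqref{eq:H}.

\section{Steep triangles}\label{sec:triangles}

\begin{defn}
A \textbf{window} is a compact interval $V\subset[-1,1]$ of length $|V|>0$. An open triangle in $\RR^2$ is \textbf{steep} if it has a vertex $v$ such that every segment from $v$ to a point of the triangle has slope in $[-1,1]$.
\end{defn}

\subsection{Steep triangles are embedded}

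\begin{lem}\label{lem:embed}
After marking finitely many points of $\Sigma$, every affine immersion of a steep triangle is injective.
\end{lem}

\begin{proof}
Let $\alpha=\arctan2-\arctan1$. Choose $\rho>0$ such that every open triangle with two sides of length $\sin\alpha$, meeting at an angle in $[\alpha,\pi-\alpha]$, contains a disk of radius $\rho$. Choose finitely many injective affine immersions $g_i$ of the disk $B(0,2)$ such that the sets $g_i(B(0,1))$ cover the compact set $K$ of (F2). Let $P\subset B(0,2)$ be a finite set meeting every disk of radius $\rho$ contained in $B(0,2)$, and mark the points of all the sets $g_i(P)$.

Let $g$ be an affine immersion of a steep triangle $T$, with vertex $v$ as in the definition, that avoids the marked points. Suppose that $g(z)=g(z')$ with $z\neq z'$. By (F1) and \eqref{eq:H}, the slope of $[z,z']$ is not in $[-2,2]$. By (F2), some $w\in[z,z']$ is mapped into some $g_i(B(0,1))$. Moving $T$ by a dilation, we may assume that $w\in B(0,1)$ and that $g=g_i$ near $w$, hence on the convex set $T\cap B(w,1)$. Since $g_i$ is injective, one of $z,z'$, say $z$, is at distance at least $1$ from $w$.

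In the triangle $wzv$, the sides through $v$ have slopes in $[-1,1]$, so the angles at $w$ and $z$ lie in $[\alpha,\pi-\alpha]$. The law of sines gives $|v-w|\geq\sin\alpha$. Therefore $T\cap B(w,1)$ contains a disk of radius $\rho$, and thus a point of $P$. Its image under $g$ is a marked point, a contradiction.
\end{proof}

From now on these points are marked. We let $2m\pi$ be the total cone angle of the resulting surface, and we fix a pencil $f:\Omega\to\Sigma\setminus S$ in it.

\subsection{The first obstacle is a singularity}

\begin{lem}\label{lem:min}
Let $V$ be a window and $\varphi$ a linear form with $\varphi(t,1)>0$ for $t\in V$. The function $t\mapsto\ell(t)\varphi(t,1)$ has a finite minimum on $V$, attained at the slope of a visible singularity $q$.
\end{lem}

We say that $q$ \textbf{minimizes $\varphi$ over $V$}. Every point $z$ with slope in $V$ and $0<\varphi(z)<\varphi(q)$ then belongs to $\Omega$. Taking $\varphi=y$ shows that
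\[
\ell(V):=\min_{t\in V}\ell(t)\in(0,\infty).
\]

\begin{proof}
By lower semicontinuity, a minimum $\mu\in(0,\infty]$ is attained at some $t\in V$. Let $\Delta\subset\Omega$ be the set of points with slope in the interior of $V$ and $0<\varphi<\mu$. It is an increasing union of steep triangles, so $f$ is injective on $\Delta$.

Suppose that the trajectory of slope $t$ does not end at a singularity. By (F2), there are points $z_n\in\Omega$ of slope $t$, with heights tending to $\ell(t)$, such that $f(z_n)$ converges to a regular point. Write this point as $g(w)$, where $g$ is the inverse of a chart, defined on a disk $B$ centred at $w$. Discarding finitely many $n$, we have $f=g\circ h_n$ near $z_n$, where $h_n$ is a dilation and $w_n=h_n(z_n)\to w$. Moreover $h_n(0)\notin B$. Otherwise $f=g\circ h_n$ would hold along the whole segment $(0,z_n]$, and the trajectory would start at a regular point.

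Let $\Delta_n=\{z\in\Delta:\varphi(z)<\varphi(z_n)\}$. This triangle has $z_n$ in its closure, so $f=g\circ h_n$ on the convex set $\Delta_n\cap h_n^{-1}(B)$. For some $\lambda_n>0$ we have
\[
h_n(\Delta_n)=w_n+\lambda_n(\Delta_1-z_1),\qquad h_n(0)=w_n-\lambda_nz_1 .
\]
Since $h_n(0)\notin B$, the $\lambda_n$ are bounded away from $0$. So for a fixed small $\lambda>0$ and all large $n$, the set $h_n(\Delta_n)\cap B$ contains $w_n+\lambda(\Delta_1-z_1)$, and hence a disk $D$ independent of $n$. On $D$ we have $f\circ h_n^{-1}=g$. As $f$ is injective on $\Delta$, the $h_n$ are eventually equal to a single dilation $h$. Then $z_n\to h^{-1}(w)$, and $g\circ h$ prolongs the ray of slope $t$ beyond that point. This contradicts the definition of $\ell(t)$.
\end{proof}

\subsection{The pigeonhole principle}

\begin{lem}\label{lem:pigeon}
Let $T$ be a steep triangle with any one of its vertices at $0$. Let $q_1,\dots,q_k$ be distinct visible singularities, and suppose that the triangles $T_i=q_i+\lambda_iT$, with $\lambda_i>0$, are contained in $\Omega$ and have a common point. Then $k\leq m$.
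\end{lem}

\begin{proof}
Suppose that $k>m$. By (F3), there are $i\neq j$ and a dilation $h$ such that $h(q_i)=q_j$ and $f\circ h=f$ on $T_i$ near $q_i$. One of the triangles $h(T_i)$ and $T_j$ contains the other. Exchanging $i$ and $j$ and inverting $h$ if necessary, we may assume that $h(T_i)\subset T_j$. Then $f\circ h=f$ on all of $T_i$. For $z\in T_i\cap T_j$, the points $z$ and $h(z)$ of $T_j$ have the same image, so they are equal by Lemma~\ref{lem:embed}. Thus $h$ fixes a non-empty open set. It is the identity and $q_i=q_j$, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.2]
\draw[dashed] (0,1.2)--(0,0)--(0.9,0.9);
\node[below] at (0,0) {$0$};
\foreach \x/\y in {0.30/1.10,0.16/1.08,0.05/1.04}{
  \filldraw[fill=blue,fill opacity=0.1] (\x,\y)--(\x,\x)--({(\x+\y)/2},{(\x+\y)/2})--cycle;
  \fill (\x,\y) circle (0.013);}
\begin{scope}[shift={(2,0)}]
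\draw[dashed] (-0.46,1.15)--(0,0)--(0.46,1.15);
\node[below] at (0,0) {$0$};
\foreach \x/\y in {-0.06/0.04,0.09/0.11,-0.15/0.22}{
  \filldraw[fill=blue,fill opacity=0.1] (\x,\y)--({\x-0.4*(1.15-\y)},1.15)--({\x+0.4*(1.15-\y)},1.15)--cycle;
  \fill (\x,\y) circle (0.013);}
\end{scope}
\end{tikzpicture}
\caption{The two uses of Lemma~\ref{lem:pigeon}, drawn schematically: in Section~\ref{sec:growth} (left) and in Section~\ref{sec:overview} (right). The dots are visible singularities.}
\label{fig:triangles}
\end{figure}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:overview}

The rest of the argument is plane geometry, and uses the surface only through Lemmas~\ref{lem:min} and~\ref{lem:pigeon}. The first proposition finds long trajectories in a window whose length is comparable to its distance from a prescribed slope.

\begin{prop}\label{prop:growth}
For every $C>0$ there is $c\in(0,1)$ with the following property. For every window $V$ and every $\theta\in V$, there is $\delta\in\RR$ with $|\delta|\geq c|V|$ such that $W=\theta+\delta[1,4]$ is contained in $V$ and $\ell(W)\geq C\ell(V)$.
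\end{prop}

The second finds many visible singularities from which one sees almost the same triangle as from the origin.

\begin{prop}\label{prop:cluster}
For every integer $k\geq0$ and every $\eps\in(0,1)$, there are a window $V$, a height $H\in(0,\ell(V)]$ and $k$ distinct visible singularities $q_i=(x_i,y_i)$ such that, for every $i$ and every $t$ in the interior of $V$:
\begin{itemize}
\item[(a)] $y_i\leq\eps H$ and $|x_i-ty_i|\leq\eps H|V|$;
\item[(b)] $q_i+s(t,1)\in\Omega$ whenever $0<s<H-y_i$.
\end{itemize}
\end{prop}

They are proved, under \eqref{eq:H}, in Sections~\ref{sec:growth} and~\ref{sec:cluster}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:cluster} with $k=m+1$ and $\eps=1/4$. Let $T$ be the steep triangle of points with slope in the interior of $V$ and height in $(0,1)$. By (b), the triangles $T_i=q_i+(H-y_i)T$ lie in $\Omega$. Let $t_0$ be the midpoint of $V$ and let $z=(t_0y,y)$ with $3H/4<y<H$. By (a), the slope of $z-q_i$ differs from $t_0$ by
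\[
\frac{|x_i-t_0y_i|}{y-y_i}<\frac{H|V|/4}{H/2}=\frac{|V|}{2}.
\]
So $z$ belongs to all the $m+1$ triangles $T_i$. This contradicts Lemma~\ref{lem:pigeon}, and \eqref{eq:H} is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aiet}]
Glue the vertical sides of the unit square by a translation, and glue $(x,1)$ to $(E(x),0)$. On the resulting dilation surface, the return map to the bottom side in slope $t$ is $x\mapsto E(x+t \bmod 1)$, which a rotation conjugates to $x\mapsto E(x)+t \bmod 1$. A closed geodesic of slope $t$ gives a periodic orbit of this map.
\end{proof}

In the next two sections, to \textbf{normalize $(\theta,\delta)$ to $(0,1)$} means to use the linear coordinates $((x-\theta y)/\delta,\,y)$, in which the slope $\theta+\delta t$ becomes $t$. Here $\delta$ may be negative. This is only a change of notation in the plane containing $\Omega$, and the words ``window'' and ``steep'' keep their original meaning. Lemmas~\ref{lem:min} and~\ref{lem:pigeon}, being stated in terms of linear forms and homotheties, apply unchanged.

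\section{Long trajectories (Proof of Proposition~\ref{prop:growth})}\label{sec:growth}

To a window with endpoints $\theta$ and $\theta+r$, where $r$ has either sign, associate the sequence
\[
a_j=\ell\big(\theta+4^{-j}r\,[1,4]\big),\qquad j\geq1.
\]
Taking the infimum over all such pairs $(\theta,r)$, set
\[
R_n=\inf_{(\theta,r)}\ \frac{\max(a_1,\dots,a_n)}{\min(a_1,\dots,a_n)}\in[1,\infty).
\]
The sequence $(R_n)$ is non-decreasing. Replacing $r$ by $r/4$ shifts $(a_j)$, so among \emph{any} $n$ consecutive terms $a_j$ the largest is at least $R_n$ times the smallest.

It suffices to show that $R_n\to\infty$. Indeed, fix $n$ with $R_n\geq C$. Given $V$ and $\theta$, choose $r=\pm|V|/2$ with $\theta+r\in V$. All the $a_j$ are at least $\ell(V)$, so $a_j\geq C\ell(V)$ for some $j\leq n$. The proposition follows with $\delta=4^{-j}r$ and $c=4^{-n}/2$.

Suppose instead that $R_n\to R<\infty$. Then $(1+4^{-n})R/R_n\to1$. We can therefore choose successively integers $1=n_0<n_1<\dots<n_{m+1}$, and then $R'>R$ close to $R$, so that
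\begin{equation}\label{eq:choice}
(1+4^{-n_k})\,\frac{R'}{R_{n_k}}<1+4^{-2n_{k-1}}\qquad(1\leq k\leq m+1).
\end{equation}
Let $N=2n_{m+1}$. Since $R_N<R'$, there is a pair $(\theta,r)$ with $\max_{j\leq N}a_j<R'\min_{j\leq N}a_j$. Normalize $(\theta,r)$ to $(0,1)$, and divide both coordinates by $\min_{j\leq N}a_j$. Now $\ell\geq1$ on $[4^{-N},1]$, and $a_j<R'$ for $j\leq N$. For $n\leq N/2$, the smallest of $a_{n+1},\dots,a_{2n}$ is thus less than $R'/R_n$, which means that
\begin{equation}\label{eq:low}
\ell\big([4^{-2n},4^{-n}]\big)<R'/R_n .
\end{equation}

For $1\leq k\leq m+1$, let $q_k=(x_k,y_k)$ minimize $x+y$ over $[4^{-2n_k},1]$ (Lemma~\ref{lem:min}). The bound $y_k\geq1$ gives the first inequality below, and \eqref{eq:low} and \eqref{eq:choice} give the second:
\[
1+4^{-2n_k}\leq x_k+y_k<1+4^{-2n_{k-1}}.
\]
Hence the $q_k$ are distinct, and $0<x_k<1/16$. Consider the triangles
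\[
T_k=\{(x,y):\ x_k<x<y,\ \ x+y<x_k+y_k\}
\]
shown on the left of Figure~\ref{fig:triangles}.
\begin{itemize}
\item We have $T_k=q_k+(y_k-x_k)T$, where $T$ has vertices $(0,0)$, $(0,-1)$ and $(\frac12,-\frac12)$. The triangle $T$ is steep, since from $(0,-1)$ it is seen with slopes in the window $[0,1]$.
\item A point of $T_k$ satisfies $x_k<x<y<y_k$, so its slope lies in $[x_k/y_k,1]$. By the minimality of $q_k$, it belongs to $\Omega$.
\item Every $T_k$ contains the point $(\frac14,\frac12)$.
\end{itemize}
These $m+1$ triangles contradict Lemma~\ref{lem:pigeon}. \qed

\section{Collecting singularities (Proof of Proposition~\ref{prop:cluster})}\label{sec:cluster}

We argue by induction on $k$. For $k=0$, take $V=[-1,1]$ and $H=\ell(V)$.

Assume the statement for $k$, and let $\eps\in(0,1)$. Let $c$ be given by Proposition~\ref{prop:growth} for $C=6/\eps$. Take $V$, $H$ and $q_1,\dots,q_k$ satisfying (a) and (b) with $c\eps$ in place of $\eps$. Put $L=\ell(V)\geq H$, and choose $\theta\in V$ with $\ell(\theta)=L$. Let $\delta$ be given by Proposition~\ref{prop:growth}, and normalize $(\theta,\delta)$ to $(0,1)$. This does not affect (a) or (b), since $|x_i-ty_i|$ and $|V|$ are both divided by $|\delta|$. With $H'=6L/\eps$, we now have
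\[
[0,4]\subset V,\qquad c|V|\leq1,\qquad \ell(0)=L,\qquad \ell\geq H'\ \text{ on }[1,4].
\]
We prove the statement for $k+1$ with the window $V'=[2,3]$ and the height $H'$. Note that $|V'|=1$ and $H\leq H'\leq\ell(V')$. Let $t\in(2,3)$.

\subsection{The old singularities}
For $i\leq k$ we have $y_i\leq\eps H$ and $|x_i-ty_i|\leq c\eps H|V|\leq\eps H$, which gives (a). By the induction hypothesis, the open ray from $q_i$ with slope $t$ lies in $\Omega$ below height $H$. Its point at a height $y\in[H,H')$ has slope
\[
t+\frac{x_i-ty_i}{y}\in[1,4],
\]
so it also lies in $\Omega$. This gives (b).

\subsection{The new singularity}
Let $q=(x_q,y_q)$ minimize $\varphi=2y-x$ over $[0,1]$ (Lemma~\ref{lem:min}). Since $0\leq x_q\leq y_q$ and $[0,1]\subset V$,
\[
L\leq y_q\leq\varphi(q)\leq2\ell(0)=2L.
\]
As $y_i<H\leq L$, the point $q$ differs from $q_1,\dots,q_k$. Both $y_q$ and $|x_q-ty_q|$ are at most $3y_q\leq6L=\eps H'$, which gives (a).

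Finally, let $z=q+s(t,1)$ with $0<s<H'-y_q$. The slope of $z$ lies in $[0,3]$. If it lies in $[1,3]$, then $z\in\Omega$ because the height of $z$ is less than $H'$. If it lies in $[0,1]$, then $z\in\Omega$ by the minimality of $q$, because $0<\varphi(z)=\varphi(q)+s(2-t)<\varphi(q)$. So $q_{k+1}=q$ satisfies (b), and the induction is complete. \qed

\end{document}
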